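# Exact scrambling envelope and log-normal lifetimes in Floquet time crystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the late-time scrambling of a disordered, interacting Floquet time crystal of $L$ spins. The perturbation $\lambda$ is at most an inverse power of $L$, so it may exceed the level spacing by an exponentially large factor. No $\ell$-bit ansatz or assumption on level statistics is made. We prove that, at all times and all distances, the out-of-time-ordered correlator (OTOC) along the protected direction equals one minus the spin autocorrelation at twice the time, up to a vanishing error. Both are fixed by the tunnelling splittings of paired cat states. For an imperfect kick we express these splittings as a product of random $2\times2$ matrices, with vanishing relative error, and prove that they are log-normal. The averaged OTOC envelope is then an error function of $\ln t$, centred at $L[\ln(1/\lambda)-\gamma]$ and of width proportional to $\sqrt L$, where $\gamma$ is a Lyapunov exponent. Its saturation is not thermalization: domain walls stay frozen forever, and the entanglement entropy remains extensively below its thermal value.

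## I. Introduction

A time crystal orders in time much as a solid orders in space. In a Floquet time crystal (FTC), a periodically driven system responds with a multiple of the driving period. The standard example is a kicked Ising chain in which many-body localization (MBL) prevents heating [1–3], and it has been realized on a quantum processor [4]. Its eigenstates form pairs of cat states with quasienergies differing by nearly $\pi$. In a finite chain the deviation $\Delta$ from $\pi$ limits the lifetime of the order [3].

The spreading of information in such a system is measured by OTOCs and by entanglement. Sahu and Iemini [5] studied both numerically in short chains. They found that the OTOC along the protected direction is nearly frozen until a time $\mathcal T_2$. The curves for all distances then merge into one slowly growing envelope, which saturates at a time $\mathcal T_3$. They fitted the envelope by a power of $\ln t$, obtained different exponents for the growth of $\mathcal T_2$ and $\mathcal T_3$ with $L$, and interpreted the final state as thermal.

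The closest later work is by Penner, Schmid, Glazman and von Oppen [6], who build on Ref. [7]. Using numerics and perturbative arguments, they related the two-point function to the distribution of $\Delta$ and found this distribution to be approximately log-normal, as it is for free Majorana wires [8]. They asked whether these statements can be made rigorous, and whether the OTOC is also governed by the splittings.

The nearest rigorous results concern static chains. MBL has been proved under an assumption on level statistics [9,10], for heavy-tailed disorder [10], and on a resonance-free event that is likely when $L$ is below an inverse power of the perturbation [11]. Driven chains were treated at high frequency in Ref. [12]. Localization estimates bound long-range amplitudes from above. The melting of an FTC depends on the actual value of an amplitude of order $\lambda^L$.

In this manuscript we answer both questions of Ref. [6] for the open chain of Ref. [5] with a polynomially small perturbation. We derive the envelope and its independence of distance. When the perturbation is an imperfect kick, we also obtain its limiting shape, position and width.

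Section II defines the model and states its normal form. Section III treats the magnetization, the OTOC and the entanglement, and Sec. IV discusses the scope of the results. Appendices A–C contain the longer proofs.

## II. The Model

We take an open chain with unit driving period,

$$
U_F=e^{-iH_0}e^{i\phi\sum_i\sigma_i^x/2},\qquad
H_0=\sum_{i<L}J_i\sigma_i^z\sigma_{i+1}^z+\sum_i\left(h_i^z\sigma_i^z+h_i^x\sigma_i^x\right). \tag{1}
$$

The couplings are independent and uniform, with $J_i\in[J/2,3J/2]$, $h_i^z\in[0,h^z]$ and $h_i^x\in[0,h^x]$. The numbers $J>0$ and $h^z>0$ are fixed and arbitrary. Write $\phi=\pi+2\epsilon$ and $\lambda=|\epsilon|+h^x$. Throughout, we assume

$$
0<\lambda\le L^{-a},\qquad L\ge L_0(J,h^z), \tag{2}
$$

where $a$ is a sufficiently large absolute constant. We set $\rho=e^{-\kappa}=\lambda L^{1202}$; no exponent has been optimized. Constants $C$ may depend on $J$ and $h^z$. Constants $c$ are absolute and independent of $a$, which is chosen last. Both may change from line to line.

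Let $X=\prod_i\sigma_i^x$, let $b_i=\sigma_i^z\sigma_{i+1}^z$ be the bond variables, and let $Q=\exp(-\frac i2\sum_ih_i^z\sigma_i^z)$.

**Theorem 1.** *With probability at least $1-CL^{-5}$,*

$$
U_F=i^L\,QWNW^\dagger Q^\dagger,\qquad N=Xe^{-i(E+X\Delta/2)}, \tag{3}
$$

*where $W$ is unitary, $E$ and $\Delta$ are real functions of the bonds, $\|W-1\|\le\rho$ and $\|\Delta\|\le\rho^L$.*

This is the form obtained in Ref. [3] under the assumption of MBL. We prove it in Appendix A, together with the quasi-locality of $W$ and $E$. For a configuration $s\in\{\pm1\}^L$, the value $\Delta_s$ is the deviation from $\pi$ pairing of the two cat states built from $s$ and $-s$.

## III. FTC dynamics

Let $p(s)$ be the distribution of $s$ in the initial state. Unless stated otherwise, this state is $(\cos\theta|{\uparrow}\rangle+\sin\theta|{\downarrow}\rangle)^{\otimes L}$ with fixed $0\le\theta<\pi/4$, so the $s_i$ are independent. Reference [5] uses $\theta=\pi/8$. An overline denotes the average over disorder and over the integer times in $[t,2t)$.

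### A. Magnetization dynamics

The operator $\sigma_i^z$ commutes with $Q$, $E$ and $\Delta$, and anticommutes with $X$. Theorem 1 therefore gives, in operator norm and uniformly in $t$,

$$
\sigma_i^z(t)=(-1)^t\,Q\,\sigma_i^z\,e^{-itX\Delta}\,Q^\dagger+\mathcal O(\rho). \tag{4}
$$

Define the autocorrelation $M_i(t)=(-1)^t\,\mathrm{Re}\langle\sigma_i^z(t)\sigma_i^z\rangle$ and the magnetization $Z(t)=(-1)^t\langle\sigma_i^z(t)\rangle$. Then

$$
\begin{aligned}
M_i(t)&=\sum_sp(s)\cos(\Delta_st)+\mathcal O(\rho),\\
Z(t)&=\sum_sp(s)\,s_i\cos(\Delta_st)+\mathcal O(\rho+\sin^L2\theta).
\end{aligned} \tag{5}
$$

The first line holds in any state. In the second, the term containing $X$ is bounded by $\sum_s\sqrt{p(s)p(-s)}=\sin^L2\theta$.

It remains to find $\Delta_s$. Already at lowest order it is a sum over the $L!$ orders in which the spins can flip. Moreover, under (2) the level shifts may be far larger than the level spacing. The answer is nevertheless simple. Let $\mathsf R_j$ be the planar rotation by the angle $-s_jh_j^z$, and let

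$$
\mathsf K_j=\begin{pmatrix}\cot J_j&0\\0&-\tan J_j\end{pmatrix},\qquad \mathbf e=\begin{pmatrix}1\\0\end{pmatrix}.
$$

**Theorem 2.** *Let $h^x=0$. For each $s$, with probability at least $1-CL^{-2}$,*

$$
|\Delta_s|=2\lambda^L\left|\mathbf e^{T}\mathsf R_L\mathsf K_{L-1}\mathsf R_{L-1}\cdots\mathsf K_1\mathsf R_1\mathbf e\right|\left[1+\mathcal O(\lambda^{1/5})\right]. \tag{6}
$$

Without longitudinal fields the product reduces to $\prod_j\cot J_j$, in agreement with the free-fermion decay length [7]. Interactions enter only through the rotations.

Let $\gamma$ be the top Lyapunov exponent of the independent, identically distributed matrices $\mathsf R_{j+1}\mathsf K_j$, with $s$ drawn from $p$. Put

$$
\beta=\ln(1/\lambda)-\gamma .
$$

**Theorem 3.** *Let $h^x=0$. There is $\varsigma=\varsigma(J,h^z,\theta)>0$ such that, jointly over the disorder and $s$,*

$$
\frac{\ln|\Delta_s|+\beta L}{\varsigma\sqrt L}
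$$

*converges in law to a standard Gaussian as $L\to\infty$ under (2). The same holds conditionally on any one $s_i$. If $h^z=\pi$, then*

$$
\gamma=-\mathbb E\ln|\sin2J_1|,\qquad
\varsigma^2=\mathrm{Var}\ln|\sin2J_1|+\tfrac12\,\mathbb E\,\mathrm{Li}_2(\cos^22J_1), \tag{7}
$$

*where $\mathrm{Li}_2(x)=\sum_{n\ge1}x^n/n^2$.*

Theorems 2 and 3 are proved in Appendices B and C.

The mean of $\cos(\Delta_st')$ over $t\le t'<2t$ is $1-\mathcal O(t^2\Delta_s^2)$. Summing a geometric series shows that it is also $\mathcal O(1/|t\Delta_s|)$. It thus equals the indicator of $|t\Delta_s|<1$ up to $\mathcal O(1/L)$, unless $|\ln|t\Delta_s||\le\ln L$. By Theorem 3 this exception has vanishing probability, uniformly in $t$.

Let $\Phi$ be the standard normal distribution function. For $h^x=0$ we conclude that, uniformly in $t\ge1$,

$$
\overline Z(t)=\cos2\theta\,[1-\Phi(y_t)]+o(1),\qquad y_t=\frac{\ln t-\beta L}{\varsigma\sqrt L}. \tag{8}
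$$

### B. Out-of-time-ordered correlator

Define $C_{\mu\nu}(i,j,t)=\frac12\langle|[\sigma_i^\mu(t),\sigma_j^\nu]|^2\rangle$. Our main result is the following.

**Theorem 4.** *(a) On the event of Theorem 1, for every initial state, all sites $i,j,k$ and all times,*

$$
C_{zz}(i,j,t)=1-\sum_sp(s)\cos(2\Delta_st)+\mathcal O(\rho)=1-M_k(2t)+\mathcal O(\rho), \tag{9}
$$

$$
\|\sigma_i^z(t)\sigma_j^z(t)-\sigma_i^z\sigma_j^z\|=\mathcal O(\rho). \tag{10}
$$

*(b) For $h^x=0$ and the product state above, uniformly in $i$, $j$ and $t\ge1$,*

$$
\overline{C_{zz}}(i,j,t)=\Phi\!\left(\frac{\ln t-\beta L}{\varsigma\sqrt L}\right)+o(1)\qquad(L\to\infty). \tag{11}
$$

*Proof.* Moving any $\sigma^z$ through $e^{-itX\Delta}$ reverses the sign of the exponent. Hence (4) gives (10), and also

$$
\sigma_i^z(t)\sigma_j^z\sigma_i^z(t)\sigma_j^z=Qe^{2itX\Delta}Q^\dagger+\mathcal O(\rho).
$$

The Hermitian part of the leading term is $\cos(2\Delta t)$. Together with (5), this proves (9). The argument that led to (8), applied to $2\Delta_s$, proves (11). ∎

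Equation (9) explains why the curves of Ref. [5] merge. The slow motion of every spin comes from one collective process, the tunnelling $s\leftrightarrow-s$, and so no distance appears.

For $h^x=0$, fix $0<q<1/2$ and let $\mathcal T_2$ and $\mathcal T_3$ be the first times at which $\overline{C_{zz}}$ reaches $q$ and $1-q$. There are three regimes.

- $t<\mathcal T_2$: the OTOC stays small and period doubling persists. The regime ends at $\ln\mathcal T_2=\beta L+\Phi^{-1}(q)\,\varsigma\sqrt L+o(\sqrt L)$.

- $\mathcal T_2<t<\mathcal T_3$: the OTOC follows (11). The limiting curve is linear in $\ln t$ near its centre, with slope $(2\pi\varsigma^2L)^{-1/2}$. Since $\ln(\mathcal T_3/\mathcal T_2)$ is of order $\sqrt L$, the two times have the same exponent $\beta$.

- $\mathcal T_3<t$: the averaged OTOC approaches $1$, as it would in a thermal system. Yet by (10) every domain wall is still in place. In a single sample started in $|s\rangle$, the OTOC is $2\sin^2(\Delta_st)+\mathcal O(\rho)$ and keeps returning to zero. The saturation comes from averaging these oscillations.

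In all spin directions there is a logarithmic light cone, as expected from quasi-local conserved quantities [13]. Appendix A gives

$$
\|[\sigma_i^\mu(t),\sigma_j^\nu]\|\le CL^2(1+|t|)^2\rho^{|i-j|-1}. \tag{12}
$$

### C. Entanglement dynamics

Let $L$ be even and let $S(t)$ be the von Neumann entropy of the left half. The next bounds establish for this model the slow growth and subthermal saturation expected from MBL phenomenology [13,14].

**Proposition 5.** *On the event of Theorem 1, uniformly in $t\ge1$,*

$$
S(t)\le\ln2+\min\left\{\frac{\ln2}{\kappa}\ln t,\ \frac L2\,h_2(\cos^2\theta)\right\}+o(1), \tag{13}
$$

*where $h_2$ is the binary entropy.*

*Proof.* A change $\delta$ in trace distance changes $S$ by at most $\delta L\ln2+h_2(\delta)$ [15]. We may therefore replace $W$ by $1$ in (3).

Appendix A writes $N=Xe^{-iD}$, where $D$ is a sum of commuting terms obeying (A5). Let $r=\lfloor\kappa^{-1}\ln t\rfloor$. The first bound is trivial if $r\ge L$. Otherwise, removing the terms of length greater than $r$ changes the state by at most $t\rho^{r+1}L^{-100}\le L^{-100}$. The remaining terms that cross the cut are diagonal and involve at most $r+1$ spins on the left. The Schmidt rank is then at most $2^{r+1}$.

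For the second bound, $S$ is at most the Shannon entropy of the left spins in the $z$ basis. This is at most $\ln2$ plus the entropy of the left bonds. The bond distribution is conserved by $N$ and $Q$, and its entropy is at most $(L/2)h_2(\cos^2\theta)$. ∎

At $\theta=\pi/8$ the entropy per spin never exceeds $0.417+o(1)$, whereas the thermal value is $\ln2\approx0.693$.

## IV. Discussion

Under condition (2), the distance-independent envelope observed in Ref. [5] is the signal of coherent tunnelling between cat partners, and the chain never thermalizes. For an imperfect kick the envelope has the limiting form (11), whose two parameters come from $2\times2$ matrices. Equation (9) also suggests an experimental test, since it predicts the envelope from a measurement that needs no time reversal.

Two limitations should be kept in mind. First, the results are asymptotic and $a$ is large. They cover neither fixed $\lambda$ as $L\to\infty$, where resonant regions are unavoidable, nor the particular sizes simulated in Ref. [5]. The terms of order $\sqrt L$ may account for the two different exponents fitted there, but we have not shown this.

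Second, Theorems 2, 3 and 4(b) require $h^x=0$, as in the models of Refs. [4,6]. Theorems 1 and 4(a) and Proposition 5 allow both perturbations. The splitting law for $h^x>0$, and for periodic boundaries, remains open.

## Appendix A: Normal form

We use an iteration of Kolmogorov–Arnold–Moser type, as in Refs. [9,11,12], with a smooth spectral filter in the spirit of Ref. [16]. The decay rate drops by a constant in each of $\mathcal O(\ln L)$ steps, and condition (2) pays for this loss.

### 1. Quasi-local families

An *interval* is an open interval $I=(i,j)$ with integers $0\le i<j\le L+1$. Its length $|I|=j-i-1$ is the number of sites it contains. Let $\mathcal A_I$ be the algebra of operators on the sites $i,\dots,j$ that commute with $\sigma_i^z$ and $\sigma_j^z$. The fictitious sites $0$ and $L+1$ are ignored. Thus $b_i\in\mathcal A_{(i,i+1)}$ has length zero, and $\sigma_i^x\in\mathcal A_{(i-1,i+1)}$ has length one.

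Algebras of disjoint intervals commute. If $I$ and $I'$ meet, both algebras lie in $\mathcal A_{I\cup I'}$, and $|I\cup I'|\le|I|+|I'|$.

A *family* is a collection $B=(B_I)$ with $B_I\in\mathcal A_I$. We also write $B$ for its sum. For families depending on $\mathbf J=(J_i)$, with the fields held fixed, set

$$
\|B\|_\kappa=\sum_Ie^{\kappa|I|}\|B_I\|,\qquad
\|B\|'_\kappa=\sup_{\mathbf J}\Big(\|B\|_\kappa+\max_i\|\partial_{J_i}B\|_\kappa\Big).
$$

Assigning $[B_I,B'_{I'}]$ to $I\cup I'$ makes the families a Lie algebra, with $\|[B,B']\|\le2\|B\|\|B'\|$ in either norm. The Baker–Campbell–Hausdorff (BCH) and Magnus series therefore converge for small families. Summation is a Lie homomorphism, and so is restriction to the components inside a given interval.

Let $\mathcal N$ be the maximal commutative algebra generated by $X$ and the $b_i$. Label its joint eigenvectors by $(b,\xi)$, where $\xi$ is the eigenvalue of $X$. Averaging over conjugation by the group generated by $X$ and the $b_i$ gives the projection $P$ onto $\mathcal N$. It preserves each $\mathcal A_I$ and does not increase norms.

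**Lemma A.** *Let $D$ be a Hermitian family with components in $\mathcal N$, and let $\alpha(B)=e^{i\,\mathrm{ad}D}(XBX)$. For every $\kappa\ge0$ and integer $t$,*

$$
\|\alpha^tB\|_\kappa\le(1+3|t|\|D\|_\kappa)^2\|B\|_\kappa,\qquad
\|\alpha^tB\|'_\kappa\le(1+3|t|\|D\|'_\kappa)^3\|B\|'_\kappa .
$$

*Proof.* Conjugation by $X$ is an isometry commuting with $\mathrm{ad}D$, so we omit it. Let $B$ have a single component of unit norm, on $I=(i_0,j_0)$. The components of $e^{it\,\mathrm{ad}D}B$ inside $(i,j)\supset I$ sum to $B^{ij}=e^{itD^{ij}}Be^{-itD^{ij}}$. Here $D^{ij}$ collects the components of $D$ inside $(i,j)$ that meet $I$.

Among the components of $D$ meeting $I$, let $l_i$ be the total norm of those with left end $i$, and $r_j$ that of those with right end $j$. Then $\sum_{i<i_0}e^{\kappa(i_0-i)}l_i\le d:=\|D\|_\kappa$, and likewise for $r_j$.

Let $i<i_0$ and $j>j_0$. The evolved component on $(i,j_0)$ is $B^{ij_0}-B^{i+1,j_0}$, of norm at most $2|t|l_i$. The one on $(i_0,j)$ has norm at most $2|t|r_j$. The one on $(i,j)$ is

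$$
B^{ij}-B^{i+1,j}-B^{i,j-1}+B^{i+1,j-1}.
$$

For commuting generators, $e^{f+g+h}-e^f-e^g+1=e^{f+g}(e^h-1)+(e^f-1)(e^g-1)$. This component thus has norm at most $2|t|\|D_{(i,j)}\|+4t^2l_ir_j$. Summing with weights gives the factor $1+6|t|d+4t^2d^2$, which proves the first bound. The second follows from $\partial(\alpha^tB)=\alpha^t\partial B+it[\partial D,\alpha^tB]$. ∎

Let $\chi_\eta(e^{i\omega})$ be a rescaling of a fixed smooth even bump, equal to $1$ for $|\omega|\le\eta/2$ and to $0$ for $\eta\le|\omega|\le\pi$. Define

$$
F_\eta(z)=\frac{1-\chi_\eta(z)}{1-z}=\sum_{t\in\mathbb Z}f_tz^t,\qquad \sum_t(1+|t|)^3|f_t|\le C\eta^{-5}. \tag{A1}
$$

The $f_t$ are real. The bound follows from Cauchy–Schwarz and Parseval, because the derivatives of $F_\eta(e^{i\omega})$ up to order four are $\mathcal O(\eta^{-5})$.

### 2. Iteration

Put $H_J=\sum_iJ_ib_i$. In the interaction picture of the diagonal part of $H_0$, the term $h_i^x\sigma_i^x$ stays in $\mathcal A_{(i-1,i+1)}$. Also $Q^2X=QXQ^\dagger$. The Magnus and BCH series give

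$$
i^{-L}Q^\dagger U_FQ=Xe^{-iH_J}e^{V_0},\qquad \|V_0\|'_{\kappa_0}\le CL\lambda e^{\kappa_0}\le L^{-200},
$$

where $V_0$ is anti-Hermitian and $e^{-\kappa_0}=\lambda L^{202}$. Choose the scales

$$
\ell_n=(5/4)^n\ln L,\qquad \delta_n=e^{-200\ell_n},\qquad \eta_n=e^{-10\ell_n}.
$$

Let $\kappa_{n+1}=\kappa_n-200$ if $\ell_n<L$, and $\kappa_{n+1}=\kappa_n$ otherwise. At most $5\ln L$ steps are of the first kind, so $\kappa_n\ge\kappa\ge200$.

Start from $D_0=H_J$. Given $D_n$ and $V_n$, let $\alpha_n$ be the map of Lemma A for $D_n$. Split $V_n=V_n^<+V_n^>$ according to whether $|I|\le\ell_n$, and set

$$
A_n=-F_{\eta_n}(\alpha_n)V_n^<,\qquad D_{n+1}=D_n+iPV_n^<.
$$

Define $V_{n+1}$ as $V_n^>$ plus all terms of degree at least two in the BCH series of

$$
e^{-PV_n^<}e^{-\alpha_nA_n}e^{V_n}e^{A_n}. \tag{A2}
$$

These definitions make sense for every $\mathbf J$, resonant or not.

Suppose $\|V_m\|'_{\kappa_m}\le\delta_m$ for all $m\le n$. Then $\|D_n-H_J\|'_{\kappa_n}\le2\delta_0$, so $\|D_n\|'_{\kappa_n}\le CL$. By Lemma A and (A1), both $A_n$ and $\alpha_nA_n$ have primed norm at most $CL^3\eta_n^{-5}\delta_n\le\delta_n^{2/3}$. Moreover $\|V_n^>\|'_{\kappa_{n+1}}\le\delta_n^2$. Hence

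$$
\|V_{n+1}\|'_{\kappa_{n+1}}\le\delta_n^2+C\delta_n^{4/3}\le\delta_{n+1},
$$

and the induction closes.

### 3. Resonances

Call step $n$ *nonresonant* if

$$
\mathrm{dist}\big(D_n(b',\xi')-D_n(b,\xi),\ \pi\mathbb Z\big)\ge\eta_n \tag{A3}
$$

whenever $b\ne b'$ differ only inside some $I$ with $|I|\le\ell_n$.

The map $\alpha_n$ multiplies the matrix element between $(b',\xi')$ and $(b,\xi)$ by $\xi\xi'e^{i[D_n(b',\xi')-D_n(b,\xi)]}$. For $b=b'$ and $\xi\ne\xi'$ this factor is $-1+\mathcal O(\delta_0)$. An operator in $\mathcal A_I$ changes only bonds inside $I$. Condition (A3) therefore implies $\chi_{\eta_n}(\alpha_n)V_n^<=PV_n^<$ as operators. The linear term in the logarithm of (A2) is then $V_n^>$, and so

$$
e^{-A_n}\,Xe^{-iD_n}e^{V_n}\,e^{A_n}=Xe^{-iD_{n+1}}e^{V_{n+1}}. \tag{A4}
$$

To estimate the probability of (A3), drop the components of $D_n$ longer than $\ell_n$. This changes the difference by at most $2\delta_n$. Every component except the one on $(0,L+1)$ commutes with some $\sigma_i^z$, and hence is a function of the bonds inside its interval. Components not meeting $I$ cancel in the difference.

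What remains depends only on $\xi$, $\xi'$, at most $3\ell_n+3$ entries of $b$ and at most $\ell_n+1$ entries of $b'$. There are thus at most $CL^216^{\ell_n}$ distinct functions of $\mathbf J$. If $b_i\ne b_i'$, the derivative of such a function with respect to $J_i$ is $\pm2+\mathcal O(\delta_0)$ everywhere. It therefore lies within $2\eta_n$ of $\pi\mathbb Z$ with probability at most $C\eta_n$. The total failure probability is at most

$$
CL^2\sum_n16^{\ell_n}e^{-10\ell_n}\le CL^{-5}.
$$

When no step is resonant, iterate (A4) and combine the rotations by BCH into $W=e^{A_0}e^{A_1}\cdots=e^A$. This gives (3) with $N=Xe^{-iD}$, where $D=\lim D_n$ and

$$
\|A\|_\kappa\le L^{-100},\qquad\|D-H_J\|_\kappa\le L^{-100}. \tag{A5}
$$

All components of $A$ and $D-H_J$ have length at least one. Only the component of $D$ of length $L$ can contain $X$. This proves Theorem 1. ∎

We record two consequences. First, suppose $b\ne b'$ differ only inside an interval of length at most $m$, where $m\ge1$. Use (A3) at the first $n$ with $\ell_n\ge m$, together with $\|D-D_n\|\le2\delta_n$. Since $\ell_n\le\frac54m\ln L$,

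$$
\mathrm{dist}\big(D(b',\xi')-D(b,\xi),\ \pi\mathbb Z\big)\ge L^{-13m}. \tag{A6}
$$

At $n=0$, condition (A3) also gives $\|\mathsf K_j^{\pm1}\|\le2/|\sin2J_j|\le L^{11}$.

Second, by (A5) and Lemma A, $\sigma_i^\mu(t)$ is a family of norm at most $CL^2(1+|t|)^2/\rho$ whose intervals all contain $i$. A component acting on site $j$ has length at least $|i-j|$. This proves (12).

## Appendix B: Recursion for the tunnelling amplitude

Let $h^x=0$ and fix $s$. We switch on the kick error one site at a time. As in the construction of strong edge modes [17], we follow an operator attached to the left edge. The task is to bound each error relative to the amplitude itself.

### 1. Definitions

Let $x_j=Q^\dagger\sigma_j^xQ$, so that $\langle-s_j|x_j|s_j\rangle=e^{-is_jh_j^z}$. Put

$$
U_k=Xe^{-iH_J}\prod_{j\le k}e^{i\epsilon x_j},\qquad 0\le k\le L.
$$

Apply Appendix A to each $U_k$, with $V_0=i\epsilon\sum_{j\le k}x_j$. With probability at least $1-CL^{-4}$ all these runs are nonresonant, which we now assume. They give $U_k=W_kN_kW_k^\dagger$.

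Every operation in the iteration commutes with restriction. Hence $W_k$ is the exponential of the restriction of $A$ to $(0,k+1)$, and lies in $\mathcal A_{(0,k+1)}$. For $k<L$ we have $N_k=Xe^{-iD^{(k)}}$, with $D^{(k)}$ a function of the bonds.

Define $O_j=W_{j-1}^\dagger x_jW_{j-1}$, which acts on the sites $1,\dots,j$. By (A5),

$$
O_j=\sum_{n=0}^{j-1}O_{j,n},\qquad O_{j,0}=x_j,\qquad O_{j,n}\in\mathcal A_{(j-1-n,\,j+1)},\qquad\|O_{j,n}\|\le2\rho^n. \tag{B1}
$$

For any operator write $B^\pm=(B\pm\sigma_1^zB\sigma_1^z)/2$. Let $\Omega_j=O_j^-$, so that $\|\Omega_j\|\le2\rho^{j-1}$. The amplitude of interest is

$$
v_j=\langle-s_1,\dots,-s_j|\,\Omega_j\,|s_1,\dots,s_j\rangle,\qquad v_1=e^{-is_1h_1^z}.
$$

Define the *depth* $d_j(z)$ of a configuration $z$ as the least $n\ge0$ such that $(z_1,\dots,z_{j-n})=\pm(s_1,\dots,s_{j-n})$. It is unchanged by a global flip. Let $\Lambda_j$ be the diagonal operator $\lambda^{3d_j/4}$, and set

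$$
\nu_j=\|\Lambda_j\Omega_j\Lambda_j\|+\rho^{3j/2}.
$$

An operator $B\in\mathcal A_{(i,i')}$ changes $d_j$ by at most $n=\max(j-i,0)$. Split it into $2n+1$ parts according to that change. Each part is a Fourier coefficient of $e^{iud_j}Be^{-iud_j}$ and so has norm at most $\|B\|$. Therefore

$$
\|\Lambda_j^{\pm1}B\Lambda_j^{\mp1}\|\le(3\lambda^{-3/4})^n\|B\|. \tag{B2}
$$

**Lemma B.** *Identify $\mathbb C$ with $\mathbb R^2$. Then*

$$
v_{j+1}=-\epsilon s_js_{j+1}\mathsf R_{j+1}\mathsf K_jv_j+\mathcal O(L^c\lambda^{5/4}\nu_j), \tag{B3}
$$

$$
\nu_k\le|v_k|+\rho^{3k/2}+\sum_{m=1}^{k-1}(L^c\lambda^{7/4})^m\nu_{k-m}, \tag{B4}
$$

$$
\Delta_s=-2\epsilon\,\mathrm{Re}\,v_L+\mathcal O(L^c\lambda^{5/4}\nu_L). \tag{B5}
$$

### 2. Proof of Lemma B

*Step 1: an exact equation of motion.* Fix $1\le j\le k\le L$. Write $\Lambda=\Lambda_j$ and $\alpha(\cdot)=N_k^\dagger(\cdot)N_k$. Depth refers to $d_j$ unless stated otherwise. Put

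$$
G=W_{j-1}^\dagger W_k,\qquad T=G^\dagger\sigma_1^zG.
$$

By BCH, $G=e^B$ with $\|B\|_\kappa\le1$, and the restriction of $B$ to $(0,j)$ vanishes. Every interval of $B$ thus has right end at least $j+1$ and length at least one. By (B2), $\|\Lambda^{\pm1}B\Lambda^{\mp1}\|\le L^c\lambda^{1/4}$. By (B1), the same bound holds for $\epsilon O_j$. Components of $B$ that fail to commute with $\sigma_1^z$ have length at least $j$, so

$$
\|T-\sigma_1^z\|\le2\rho^j. \tag{B6}
$$

The operator $\tau=W_{j-1}\sigma_1^zW_{j-1}^\dagger$ anticommutes with $U_{j-1}$ and acts on the sites $1,\dots,j$. Hence $U_k^\dagger\tau U_k=-e^{-i\epsilon x_j}\tau e^{i\epsilon x_j}$. Since $T=W_k^\dagger\tau W_k$ and $O_j^2=1$,

$$
(1+\alpha)T=G^\dagger\Gamma G,\qquad
\Gamma=\sigma_1^z-e^{-i\epsilon O_j}\sigma_1^ze^{i\epsilon O_j}=2i\sin\epsilon\;e^{-i\epsilon O_j}\Omega_j\sigma_1^z. \tag{B7}
$$

The weighted bounds on $B$ and $\epsilon O_j$ now give $\|\Lambda\Gamma\Lambda\|\le3\lambda\nu_j$ and

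$$
\big\|\Lambda\big[(1+\alpha)T-2i\epsilon\,\Omega_j\sigma_1^z\big]\Lambda\big\|\le L^c\lambda^{5/4}\nu_j. \tag{B8}
$$

*Step 2: elements of $T^-$.* In Steps 2–5 let $k<L$ and $m=k+1-j$. The operator $T^-$ flips spin $1$ and no spin beyond $k$, so it changes at least one bond.

Consider an element between configurations $z$ and $z'$, one of depth zero and the other of depth at most $n$. Their bonds differ only inside $(j-n,k+1)$. The map $\alpha^2$ multiplies this element by $e^{2i[D^{(k)}(z')-D^{(k)}(z)]}$, and $N_k$ commutes with $\Lambda$. Apply $1-\alpha$ to $(1+\alpha)T$ and use (A6) and (B8). This gives

$$
|T^-_{z'z}|\le L^{c(m+n)}\lambda^{1-3n/4}\nu_j. \tag{B9}
$$

*Step 3: from $T$ to $\Omega_{k+1}$.* Since $x_{k+1}$ commutes with $\tau$, we have $[O_{k+1},T]=0$. The part of this identity that flips spin $1$ is

$$
2\Omega_{k+1}\sigma_1^z=-[O_{k+1}^+,T^-]-[\Omega_{k+1},T^+-\sigma_1^z].
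$$

From $T^2=1$ we get $T^+-\sigma_1^z=-\frac12\sigma_1^z(T-\sigma_1^z)^2$. By (B6), the last commutator has norm at most $8\rho^{k+2j}\le8\rho^{m+1/2}\nu_j$.

Take $z$ and $z'$ of depth zero with $z_1'=-z_1$. In the element between them we may replace $O_{k+1}^+$ by $O_{k+1}$. Separate the part

$$
\tilde O=\sum_{n<m}O_{k+1,n},
$$

which commutes with $\sigma_1^z,\dots,\sigma_j^z$. The other terms of $O_{k+1}$ lie in $\mathcal A_{(j-n,k+2)}$ with $n\ge1$ and have norm at most $2\rho^{m+n-1}$. Each connects $z$ or $z'$ to at most $2^{m+n}$ configurations, all of depth at most $n$. By (B9), their total contribution is at most

$$
\sum_{n\ge1}4\cdot2^{m+n}\rho^{m+n-1}L^{c(m+n)}\lambda^{1-3n/4}\nu_j .
$$

This is a geometric series with ratio at most $L^c\lambda^{1/4}$. Consequently,

$$
2z_1(\Omega_{k+1})_{z'z}=-[\tilde O,T]_{z'z}+\mathcal O\big((L^c\lambda)^m\lambda^{1/4}\nu_j\big). \tag{B10}
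$$

*Step 4: proof of (B3).* Take $k=j$, so that $m=1$ and $\tilde O=x_{j+1}$. Both $T$ and $O_{j+1}$ act on the first $j+1$ sites. Let $s'$ be $s$ with its first $j$ spins flipped. Put $y=T_{s',s}$, $y'=T_{-s',-s}$ and $g=J_js_js_{j+1}$.

By (A5), $D^{(j)}(s')-D^{(j)}(s)=-2g+\mathcal O(\rho)$. Up to errors $\mathcal O(L^c\lambda^{5/4}\nu_j)$, Eqs. (B8) and (B9) give

$$
y+e^{-2ig}y'=2i\epsilon s_1v_j,\qquad y'+e^{-2ig}y=-2i\epsilon s_1v_j^*.
$$

Since $|\sin2g|\ge L^{-11}$, the solution, with errors of the same form, is

$$
y=\epsilon s_1\frac{e^{2ig}v_j+v_j^*}{\sin2g},\qquad y'=-\epsilon s_1\frac{e^{2ig}v_j^*+v_j}{\sin2g}.
$$

Because $T$ is Hermitian, (B10) reads $2s_1v_{j+1}=-e^{-is_{j+1}h^z_{j+1}}(y-y'^*)$ to the same accuracy. Thus

$$
v_{j+1}=-\epsilon\,e^{-is_{j+1}h_{j+1}^z}\,\frac{v_j\cos2g+v_j^*}{\sin2g}+\mathcal O(L^c\lambda^{5/4}\nu_j). \tag{B11}
$$

The fraction equals $\cot g\,\mathrm{Re}\,v_j-i\tan g\,\mathrm{Im}\,v_j$, which proves (B3).

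*Step 5: proof of (B4).* For general $m$, the commutator in (B10) involves only elements of $T^-$ between configurations of depth zero. The operators with only such elements, and which flip no spin beyond $k$, form an $\alpha$-invariant space. By (A6), $\chi_\eta(-\alpha)$ vanishes on this space for $\eta=L^{-13m}$. On these elements, (B7) therefore gives $T=F_\eta(-\alpha)(G^\dagger\Gamma G)$. Hence

$$
[\tilde O,T]_{z'z}=\sum_t(-1)^tf_t\,\big(\alpha^t(G^\dagger[Y_t,\Gamma]G)\big)_{z'z},\qquad Y_t=G\,\alpha^{-t}(\tilde O)\,G^\dagger .
$$

By Lemma A, $\|Y_t\|_\kappa\le CL^2(1+|t|)^2/\rho$. All intervals of $Y_t$ contain the site $k+1$. Components with left end greater than $j$ commute with $\Gamma$, which acts on the sites $1,\dots,j$. Components with left end $j-n$, where $n\ge0$, have length at least $m+n$. By (B2),

$$
\|\Lambda[Y_t,\Gamma]\Lambda\|\le CL^2(1+|t|)^2\rho^{m-1}\lambda\nu_j\sum_{n\ge0}(3\rho\lambda^{-3/4})^n.
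$$

Conjugation by $G$ changes this weighted norm by a bounded factor, and $\alpha$ preserves it. Summing over $t$ with (A1) and using (B10), we obtain

$$
|(\Omega_{k+1})_{z'z}|\le(L^c\lambda)^m\,\nu_{k+1-m}. \tag{B12}
$$

Now view $\Lambda_{k+1}\Omega_{k+1}\Lambda_{k+1}$ as a matrix on the first $k+1$ spins. Sort its entries by $m=\max\{d_{k+1}(z),d_{k+1}(z')\}$. The part with $m=0$ has norm $|v_{k+1}|$. The part with a given $m\ge1$ has at most $2^{m+1}$ rows and columns. Its entries carry a weight at most $\lambda^{3m/4}$, and (B12) applies to them with $j=k+1-m$. Adding these parts proves (B4).

*Step 6: proof of (B5).* Take $j=k=L$ in (B8). The states $|\pm\rangle=(|s\rangle\pm|{-s}\rangle)/\sqrt2$ have depth zero. They are eigenvectors of $N_L$ with eigenvalues $\pm e^{-i(E_s\pm\Delta_s/2)}$. Also $\sigma_1^z|+\rangle=s_1|-\rangle$ and $\langle-|\Omega_L|-\rangle=-\mathrm{Re}\,v_L$. Therefore

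$$
(1-e^{-i\Delta_s})\langle-|T|+\rangle=-2i\epsilon s_1\mathrm{Re}\,v_L+\mathcal O(L^c\lambda^{5/4}\nu_L).
$$

By (B6) and $|\Delta_s|\le\rho^L$, the left side is $is_1\Delta_s[1+\mathcal O(\rho^L)]$. This proves (B5). ∎

### 3. Closing the recursion

We claim that $\nu_k\le2|v_k|$ for all $k$. This holds at $k=1$, since $\nu_1=1+\rho^{3/2}$. Suppose it holds for all $j<k$. Then (B3) and $\|\mathsf K_j^{-1}\|\le L^{11}$ give $|v_{j+1}|\ge\lambda L^{-12}|v_j|$ for $j<k$. Inserting this in (B4) yields

$$
\frac{\nu_k}{|v_k|}\le1+\frac{\rho^{3k/2}}{(\lambda L^{-12})^{k-1}}+2\sum_{m\ge1}(L^c\lambda^{3/4})^m\le2
$$

for $a$ large enough, which proves the claim.

Set $u_j=\pm v_j/\lambda^{j-1}$, with signs chosen to absorb those in (B3). We have shown

$$
u_1=\mathsf R_1\mathbf e,\qquad u_{j+1}=\mathsf R_{j+1}\mathsf K_ju_j+\zeta_j,\qquad|\zeta_j|\le L^c\lambda^{1/4}|u_j|, \tag{B13}
$$

$$
|\Delta_s|=2\lambda^L\big[\,|\mathbf e^Tu_L|+\mathcal O(L^c\lambda^{1/4}|u_L|)\big]. \tag{B14}
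$$

## Appendix C: The random matrix product

*Proof of Theorem 2.* We must show that the errors $\zeta_j$ are not amplified. Let $\mathsf P_{k,j}=\mathsf R_k\mathsf K_{k-1}\cdots\mathsf R_{j+1}\mathsf K_j$, with $\mathsf P_{j,j}=1$, and let $w_k=\mathsf P_{k,1}\mathsf R_1\mathbf e$.

Condition on everything except $h_j^z$. This fixes $\mathsf P_{k,j}$ and $|w_j|$, while $w_j$ rotates with $h_j^z$. Projecting on the top right singular vector of $\mathsf P_{k,j}$ gives

$$
|w_k|\ge\|\mathsf P_{k,j}\|\,|w_j|\,|\cos(h_j^z-\vartheta)|
$$

for a fixed angle $\vartheta$. The cosine is below $L^{-4}$ in modulus with probability at most $CL^{-4}$. The same argument applies to $\mathbf e^Tw_L$. Thus, with probability at least $1-CL^{-2}$,

$$
\|\mathsf P_{k,j}\|\,|w_j|\le L^4|w_k|\quad\text{for all }j\le k,\qquad|w_L|\le L^4|\mathbf e^Tw_L|. \tag{C1}
$$

By (B13), $u_k-w_k=\sum_{j<k}\mathsf P_{k,j+1}\zeta_j$. Suppose $|u_j|\le2|w_j|$ for all $j<k$. Then $|\zeta_j|\le L^c\lambda^{1/4}|w_{j+1}|$, and (C1) gives

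$$
|u_k-w_k|\le L^c\lambda^{1/4}|w_k|\le|w_k|,
$$

with $c$ independent of $k$. By induction this holds up to $k=L$. Combining it with (B14) and (C1) gives (6) with relative error $L^c\lambda^{1/4}\le\lambda^{1/5}$. ∎

*Proof of Theorem 3.* By (6) and (C1), with probability tending to one,

$$
\ln|\Delta_s|-L\ln\lambda=\ln\|\mathsf P_{L,i}\|+\ln|w_i|+\mathcal O(\ln L)\qquad\text{for every }i. \tag{C2}
$$

We use the central limit theorem of Benoist and Quint [18, Theorem 1.1]. Let $g_n$ be independent, identically distributed matrices in $GL(d,\mathbb R)$ with $\mathbb E\ln^2\max(\|g_1\|,\|g_1^{-1}\|)<\infty$. Suppose the semigroup generated by the support is unbounded in $PGL(d,\mathbb R)$ and preserves no finite union of proper nonzero subspaces. Then $(\ln\|g_n\cdots g_1\|-n\gamma)/\sqrt n$ converges in law to a centred Gaussian of positive variance.

The hypotheses hold for $g_j=\mathsf R_{j+1}\mathsf K_j$:

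- The variable $\ln|\tan J_j|$ is square integrable.
- The support contains a matrix $\mathsf K$ with $|\tan J_j|\ne1$, whose powers are unbounded in $PGL(2,\mathbb R)$.
- Varying the rotation angle sends any line to infinitely many lines.

Equation (C2) with $i=1$ now gives the Gaussian limit. Neither $\|\mathsf P_{L,i}\|$ nor $|w_i|$ depends on $s_i$, and the failure probability of (C2) is bounded uniformly in $s$. Conditioning on $s_i$ therefore leaves the limit unchanged.

Finally, let $h^z=\pi$. The angle $\vartheta_j$ of $w_j$ is then uniform modulo $\pi$, independently of the earlier angles and of all the $J_i$. The increments

$$
\ln\frac{|w_{j+1}|}{|w_j|}=-\ln|\sin2J_j|+\ln\left|1+e^{2i\vartheta_j}\cos2J_j\right|
$$

are thus independent and identically distributed. For $|r|<1$,

$$
\ln|1+re^{2i\vartheta}|=\sum_{n\ge1}\frac{(-1)^{n+1}r^n}{n}\cos2n\vartheta
$$

has mean zero and variance $\frac12\mathrm{Li}_2(r^2)$ over $\vartheta$. The ordinary central limit theorem and (C2) with $i=L$ give (7). ∎
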